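\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotically optimal block avoiding sequencings\\ of partial Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ordering of the vertices of a partial $(n,k,t)_\lambda$-system is \emph{$\ell$-good} if no $\ell$ consecutive vertices contain a block. Horsley and \'O Cath\'ain proved that, for fixed $k$, $t$ and $\lambda$, one can always achieve a value of $\ell$ of order $n^{1/t}$, even cyclically. We show that the largest $\ell$ that can always be achieved is
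\[(1+o(1))\left(\frac{(t-1)(k-2)!}{\lambda(k-t)!}\,n^{k-t}\log n\right)^{1/(k-1)}.\]
For cyclic orderings we achieve $k^{-1/(k-1)}$ times this value, and so determine the order of magnitude. For Steiner triple systems the threshold is $(1+o(1))\sqrt{n\log n}$. In particular, every such system has chromatic number at most $(1+o(1))\sqrt{n/\log n}$.
\end{abstract}

\section{Introduction}

Let $n\geq k>t\geq2$ and $\lambda\geq1$ be integers. A \emph{partial $(n,k,t)_\lambda$-system} $(X,\B)$ consists of a set $X$ of $n$ \emph{vertices} and a list $\B$ of $k$-subsets of $X$, called \emph{blocks}, that covers each $t$-subset of $X$ at most $\lambda$ times. It is \emph{complete} if each $t$-subset is covered exactly $\lambda$ times. The complete systems with $\lambda=1$ are the \emph{Steiner systems}. Those with $(k,t)=(3,2)$ and $(4,3)$ are the Steiner \emph{triple} and \emph{quadruple} systems. A set of vertices that contains no block is \emph{independent}.

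A \emph{sequencing} of $(X,\B)$ is an ordering of $X$. It is \emph{$\ell$-good} if every $\ell$ consecutive vertices form an independent set, and \emph{cyclically $\ell$-good} if this remains true when the ordering is read around a circle. A system with an $\ell$-good sequencing has an independent set of size $\ell$. Its \emph{chromatic number}, the least number of independent sets that cover $X$, is at most $\lceil n/\ell\rceil$. We ask how large $\ell$ can be if every partial $(n,k,t)_\lambda$-system is to have such a sequencing. Throughout, $k$, $t$ and $\lambda$ are fixed, $n$ tends to infinity, and logarithms are natural.

Kreher and Stinson \cite{KreSti} introduced the problem for Steiner triple systems, and small values of $\ell$ are treated there and in \cite{ErsGri}. Stinson and Veitch \cite{StiVei} reached $\ell$ of order $n^{1/6}$ for triple systems, and Blackburn and Etzion \cite{BlaEtz} reached order $n^{1/(2t)}$ in general. The best bound known to us is that of Horsley and \'O Cath\'ain \cite{HorOCa}, who found cyclically $\ell$-good sequencings with $\ell$ of order $n^{1/t}$. For triple systems their result gives $\ell=\lfloor0.0908\,n^{1/2}\rfloor$. They noted that when $k=t+1$ the systems of Kostochka, Mubayi and Verstra\"ete \cite{KosMubVer} leave room for only a further factor of order $(\log n)^{1/t}$, and they suspected that much more is true when $k\geq t+2$.

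We determine the answer asymptotically for $\ell$-good sequencings, and up to a constant factor for cyclically $\ell$-good ones. Let
\[\Lambda=\left(\frac{(t-1)(k-2)!}{\lambda(k-t)!}\,n^{k-t}\log n\right)^{1/(k-1)}.\]

\begin{theorem}\label{T:lower}
Fix integers $k>t\geq2$ and $\lambda\geq1$ and a real number $\eps>0$. If $n$ is sufficiently large, then every partial $(n,k,t)_\lambda$-system has
\begin{itemize}
\item[\textup{(a)}] an $\ell$-good sequencing for each positive integer $\ell\leq(1-\eps)\Lambda$; and
\item[\textup{(b)}] a cyclically $\ell$-good sequencing for each positive integer $\ell\leq(1-\eps)k^{-1/(k-1)}\Lambda$.
\end{itemize}
\end{theorem}

The constant in part (a) is best possible, even for complete systems.

\begin{theorem}\label{T:upper}
Fix integers $k>t\geq2$ and $\lambda\geq1$ and a real number $\eps>0$. If $n$ is sufficiently large, then some partial $(n,k,t)_\lambda$-system has no $\lceil(1+\eps)\Lambda\rceil$-good sequencing. If also $\binom{k-i}{t-i}$ divides $\binom{n-i}{t-i}$ for $0\leq i<t$, then the system can be taken to be complete.
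\end{theorem}

Theorem~\ref{T:lower} gains the missing logarithmic factor when $k=t+1$, and it gains a power of $n$ when $k\geq t+2$. For example, when $(k,t)=(4,2)$ it replaces $n^{1/2}$ by $n^{2/3}(\log n)^{1/3}$. Unlike the first theorem of \cite{HorOCa}, it says nothing about small $n$.

The order of $\Lambda$ is that of the least possible independence number of a partial Steiner system, found by R\"odl and \v{S}i\v{n}ajov\'a \cite{RodSin}. For $\lambda=1$ and $k\geq2t-1$, Eustis and Verstra\"ete \cite{EusVer} constructed systems with independence number at most $(1+o(1))k^{1/(k-1)}\Lambda$. Theorem~\ref{T:upper} improves the resulting bound on $\ell$ by using all the intervals of a sequencing at once. We record the two classical cases.

\begin{corollary}\label{C:STS}
The largest $\ell$ such that every partial Steiner triple system of order $n$ has an $\ell$-good sequencing is $(1+o(1))(n\log n)^{1/2}$. For large $n$, each such system has a cyclically $\ell$-good sequencing whenever $\ell\leq0.577\,(n\log n)^{1/2}$.
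\end{corollary}

\begin{corollary}\label{C:SQS}
The largest $\ell$ such that every partial Steiner quadruple system of order $n$ has an $\ell$-good sequencing is $(1+o(1))(4n\log n)^{1/3}$. For large $n$, each such system has a cyclically $\ell$-good sequencing whenever $\ell\leq0.999\,(n\log n)^{1/3}$.
\end{corollary}

Theorem~\ref{T:lower} also shows that every partial $(n,k,t)_\lambda$-system has chromatic number at most $(1+o(1))n/\Lambda$. For Steiner triple systems this is $(1+o(1))\sqrt{n/\log n}$. Dhawan, Methuku and Vo \cite{DhaMetVo} proved this bound with $\sqrt7$ in place of $1$, and the constant $1$ is the case of their conjecture on linear hypergraphs that they single out. That every Steiner triple system has one independent set of size $(1+o(1))\sqrt{n\log n}$ was shown by Schillewaert and Verstra\"ete \cite[Theorem 1.13]{SchVer}.

Our proof of Theorem~\ref{T:lower} uses a sequential random process with martingale weights. Such processes were applied to fractional colouring of degenerate graphs by Martinsson \cite{Mar} and by Allen, Dhawan and Noel \cite{AllDhaNoe}. The hypergraph update rule that we use appears in work of Dhawan, Li, Methuku, Vo and Yuan \cite{DhaLi}; see also Yu and Zhang \cite{YuZha}. The sharp bounds in these papers exclude 4-cycles, which Steiner systems have in abundance. We rely instead on small codegrees, in the spirit of \cite{BenBoh1,CamJen}, and we control products of many weights at once. We also arrange that one run of the process places almost every vertex. The remaining vertices are then inserted in a repair step.

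\section{Proof of Theorem~\ref{T:lower}}

Let $(X,\B)$ be a partial $(n,k,t)_\lambda$-system with $n$ large. Repeated blocks do not affect independence, so we assume there are none. We prove both parts together, putting $\kappa=1$ in the \emph{linear case} (a) and $\kappa=k$ in the \emph{cyclic case} (b). It suffices to fix $0<\eps<1/(10k)$ and prove the theorem with $1-9\eps$ in place of $1-\eps$. Implicit constants depend only on $k$, $t$, $\lambda$ and $\eps$.

Let $\beta=(t-1)/(k-1)$ and $\Delta=\lambda\binom{n-1}{t-1}/\binom{k-1}{t-1}$. Each vertex lies in at most $\Delta$ blocks, and
\begin{equation}\label{E:Lambda}
\Delta(\Lambda/n)^{k-1}=(1+o(1))\beta\log n.
\end{equation}
Let $m=\lceil1/\eps\rceil$, and define $p$, $w$, $\delta$ and $\zeta$ by
\begin{equation}\label{E:params}
\kappa\Delta(mp)^{k-1}=(1-4\eps)\beta\log n,\qquad w=n^{\eps\beta/(9k)},\qquad\delta=w^{-3k},\qquad\zeta=\delta^3=n^{-\eps\beta}.
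\end{equation}
Then $p=n^{-\beta+o(1)}$, so $p\leq\zeta$ and $\zeta pn\geq1$. Let $\Delta_i$ be the largest number of blocks containing a set of $i$ vertices. We have $\Delta_i=O(n^{t-i})$ for $i\leq t$ and $\Delta_i\leq\lambda$ for $i\geq t$. Since $t-i-(k-i)\beta=-(i-1)(k-t)/(k-1)$ and $\beta\geq1/(k-1)$, it follows that
\begin{equation}\label{E:codeg}
\Delta_ip^{k-i}\leq n^{-1/(k-1)+o(1)}=o(\zeta)\qquad\text{for }2\leq i\leq k-1.
\end{equation}

Put $s_1=\lfloor(1-\delta)/p\rfloor$ and $s=s_1+\lfloor\eps/p\rfloor$. An \emph{index} is an element $j$ of $\{1,\ldots,s\}$. It is \emph{early} if $j\leq s_1$ and \emph{late} otherwise. In both cases, the \emph{distance} between two indices is measured modulo $s$. A \emph{window} is a set of $m$ consecutive indices in the linear case, and of $m$ cyclically consecutive indices in the cyclic case. A \emph{layout} is a tuple $(C_1,\ldots,C_s)$ of subsets of $X$, called \emph{cells}, such that the union of the cells in each window is independent. Cells may overlap and need not cover $X$.

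\begin{lemma}\label{L:toSeq}
If the cells of a layout partition $X$ and each has size at least $b>0$, then for each $\ell\leq(m-1)b$ there is an $\ell$-good sequencing. In the cyclic case there is a cyclically $\ell$-good one.
\end{lemma}

\begin{proof}
List the vertices of $C_1$, then those of $C_2$, and so on. An interval that meets more than $m$ cells contains $m-1$ whole cells and two further vertices. So every interval of $\ell$ vertices lies in the cells of one window.
\end{proof}

We will obtain such a partition from a layout that misses a few vertices, but whose late cells consist mostly of spare copies of vertices in early cells. Given a layout, let $L$ be the set of vertices in no early cell, and let $Y_j$ be the union of the cells whose indices are at distance less than $m$ from $j$. Call the layout \emph{repairable} if the following hold.
\begin{itemize}
\item[(R1)] The early cells are pairwise disjoint, and $|L|\leq4\delta n$.
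\item[(R2)] For each $j$, at least $(1-3\eps)pn$ vertices of $C_j$ lie in no late cell $C_{j'}$ with $j'\neq j$.
\item[(R3)] For each vertex $v$, each index $j$ and each $i\in\{1,\ldots,k-1\}$, at most $w^{2k}p^{i+1-k}$ blocks containing $v$ have exactly $i$ other vertices in $Y_j$.
\end{itemize}
As in the repair step of \cite{HorOCa}, we move vertices from where they can be spared. Here a missing vertex is inserted in a late cell, and the spare copies that obstruct it are discarded.

\begin{lemma}\label{L:repair}
If there is a repairable layout, then there is a layout whose cells partition $X$ and each have size at least $(1-4\eps)pn$.
\end{lemma}

\begin{proof}
Let $(C_1,\ldots,C_s)$ be repairable and let $q=p\log^2n$. We claim that for every index $j$ and every $L'\subseteq L$ there is an independent set $S\subseteq L'$ of size $\lceil q|L'|/2\rceil$ such that at most $\eps pn$ blocks meet $S$ and lie inside $S\cup Y_j$.

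Form $T$ by taking each vertex of $L'$ independently with probability $q$, and condition on $v\in T$. At most $\lambda|L|^{t-1}=O(\delta\Delta)$ blocks through $v$ lie inside $L$. So the expected number of blocks through $v$ inside $T$ is $O(\delta\Delta q^{k-1})=o(1)$. By (R3), the expected number of blocks through $v$ inside $T\cup Y_j$ is at most
\[o(1)+\sum_{i=1}^{k-1}w^{2k}p^{i+1-k}q^{k-1-i}=o(w^{2k+1}).\]
By Markov's inequality, with conditional probability at least $\frac12$ the vertex $v$ is in no block inside $T$ and in at most $w^{2k+1}$ blocks inside $T\cup Y_j$. Hence some choice of $T$ has at least $q|L'|/2$ such vertices. Let $S$ consist of $\lceil q|L'|/2\rceil$ of them. Since $w^{2k+1}(2q\delta n+1)=o(pn)$, the claim follows.

Let $r=\lfloor(s-s_1)/(2m)\rfloor=\Theta(1/p)$ and let $j_a=s_1+(2a-1)m$ for $1\leq a\leq r$. Apply the claim to $j_1,\ldots,j_r$ in turn, each time taking $L'$ to be the part of $L$ not yet used. As $(1-q/2)^rn<1$, the resulting sets $S_1,\ldots,S_r$ partition $L$. Each block that meets $S_a$ and lies inside $S_a\cup Y_{j_a}$ has a vertex outside $S_a$. Choosing one from each such block gives a set $R_a$ of size at most $\eps pn$.

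For each $a$, delete $R_a$ from all cells at distance less than $m$ from $j_a$, and add $S_a$ to $C_{j_a}$. Only late cells change, and each changes for at most one $a$. The result is a layout. Indeed, a window contains at most one $j_a$, and if it contains none then its union has not grown. If it contains $j_a$, then a block inside its new union must meet $S_a$ and lie inside $(S_a\cup Y_{j_a})\setminus R_a$, which the choice of $R_a$ rules out. The new cells also cover $X$.

Let $C_j^*$ be the set of vertices counted in (R2) that were not deleted from $C_j$. Then $|C_j^*|\geq(1-4\eps)pn$, and the sets $C_j^*$ are pairwise disjoint by (R1) and their definition. Keep each vertex of $C_j^*$ only in cell $j$, and keep every other vertex in just one of the new cells containing it.
\end{proof}

It remains to find a repairable layout. We will use Freedman's inequality in the following form.

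\begin{lemma}[\cite{Fre}]\label{L:Freedman}
Let $M_0,\ldots,M_N$ be a martingale whose increments are at most $R$ in absolute value, and let $V$ be the sum of the conditional variances of the increments. For $a,b>0$, the probability that $V\leq b$ and $\max_i|M_i-M_0|\geq a$ is at most $2\exp(-a^2/(2b+2Ra))$.
\end{lemma}

Call distinct vertices $v$ and $v'$ \emph{twins} if there are more than $\Delta/w$ sets $S$ of $k-1$ vertices for which $S\cup\{v\}$ and $S\cup\{v'\}$ are both blocks. Each such $S$ lies in at most $\lambda$ blocks, so a vertex has at most $\lambda w$ twins.

A \emph{slot} is a pair $(v,j)$ consisting of a vertex and an index, and it is early or late according as $j$ is. Order the slots so that their indices are nondecreasing, and identify them with $1,\ldots,ns$ in this order. Two slots are \emph{near} if their indices are at distance less than $2m$. Distinct slots $(v,j)$ and $(v',j')$
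\begin{itemize}
\item are \emph{rivals} if $v=v'$ and both are early;
\item \emph{clash} if they are near, they are not rivals, and $v$ and $v'$ are equal or twins;
\item are \emph{adjacent} if they are rivals or they clash.
\end{itemize}
Each slot clashes with $O(w)$ others. An \emph{edge} is a set of $k$ slots whose vertices form a block and whose indices lie in one window. For a set $S$ of slots, let $d(S)$ be $p^{k-|S|}$ times the number of edges containing $S$. By \eqref{E:params} and \eqref{E:codeg},
\begin{equation}\label{E:d}
d(S)=O(\log n)\ \text{ if }|S|=1,\qquad d(S)\leq\zeta\ \text{ if }2\leq|S|\leq k-1,\qquad d(S)\leq1\ \text{ if }|S|=k.
\end{equation}

We now describe the process. At step $x$ it decides whether to \emph{select} the slot $x$, and $\xi_x\in\{0,1\}$ records the decision. Say that $x$ \emph{threatens} a slot $y>x$ if they clash, or if some edge has largest slot $y$, second largest slot $x$, and all its other slots selected. In either case $x$ and $y$ are near and are not rivals. Let $N(x)$ be the set of slots $y>x$ that are threatened by $x$ or are rivals of $x$. This set is known before step $x$.

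Each slot $y$ has a weight $z_y(\tau)$ after step $\tau$, starting with $z_y(0)=p$. At step $x$, put $\pi_x=z_x(x-1)$ if the process has not yet halted (as defined below), and put $\pi_x=0$ if it has. Select $x$ with probability $\pi_x$, and set
\[z_x(x)=\xi_x,\qquad z_y(x)=z_y(x-1)\,\frac{1-\xi_x}{1-\pi_x}\quad\text{for }y\in N(x).\]
All other weights are unchanged. Thus $z_y(\tau)$ is a martingale for $\tau<y$. Selecting $x$ sets every weight in $N(x)$ to zero, so the selected slots include no edge and no adjacent pair.

For a slot $y$ and a vertex $v$, define
\[u_y(\tau)=p\prod_{\substack{x\leq\tau\\ x\text{ threatens }y}}\frac{1-\xi_x}{1-\pi_x},\qquad
g_v(\tau)=\prod_{\substack{x\leq\tau\\ x\text{ early with vertex }v}}\frac{1-\xi_x}{1-\pi_x}.\]
If $y=(v,j)$ and $\tau<y$, then $z_y(\tau)=u_y(\tau)g_v(\tau)$ when $j$ is early and $z_y(\tau)=u_y(\tau)$ when $j$ is late. Also define
\[a_y(\tau)=\sum_{\substack{x\leq\tau\\ x\text{ threatens }y}}\pi_x,\qquad c_{y,y'}(\tau)=\sum_{\substack{x\leq\tau\\ y,y'\in N(x)}}\pi_x.\]
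The process \emph{halts} after the first step $\tau$ at which one of the following fails.
\begin{itemize}
\item[(H1)] $a_y(\tau)\leq(1-3\eps)\beta\log n$ for every slot $y$.
\item[(H2)] $c_{y,y'}(\tau)\leq w^{-1/2}$ for all distinct nonadjacent slots $y$ and $y'$.
\item[(H3)] $g_v(\tau)\leq2/\delta$ for every vertex $v$.
\end{itemize}
Whether or not it halts, at all times $\tau$ we have
\begin{equation}\label{E:caps}
c_{y,y'}(\tau)\leq2w^{-1/2},\qquad g_v(\tau)\leq3/\delta,\qquad u_y(\tau)\leq\zeta^2,\qquad z_y(\tau)\leq\zeta\ \text{ if }\tau<y,
\end{equation}
where in the first bound $y$ and $y'$ are distinct and nonadjacent. To see this, suppose inductively that $\pi_x\leq\zeta$ for all $x\leq\tau$. The quantities in (H1)--(H3) do not change after halting, so they overshoot their bounds by at most one step. This gives the first two bounds, and also $u_y(\tau)\leq p\exp((1+2\zeta)a_y(\tau))\leq n^{-3\eps\beta+o(1)}\leq\zeta^2$. The last bound follows, and hence $\pi_{\tau+1}\leq\zeta$. In particular, the process is well defined.

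Condition (H2) ensures that the weights of nonadjacent slots have almost no positive correlation.

\begin{lemma}\label{L:product}
Let $K$ be a set of at most $\log^3n$ pairwise nonadjacent slots, and fix a time $\tau_y$ for each $y\in K$. Then $\E\prod_{y\in K}z_y(\tau_y)\leq2p^{|K|}$.
\end{lemma}

\begin{proof}
Let $M(\tau)=\prod_{y\in K}z_y(\min\{\tau,\tau_y\})$ and $c(\tau)=\sum_{\{y,y'\}\subseteq K}c_{y,y'}(\tau)$. Condition on the history before step $x$, and let $b$ be the number of $y\in K\cap N(x)$ with $\tau_y\geq x$. Then $c(x)$ is determined, and $c(x)-c(x-1)\geq\binom b2\pi_x$.

Suppose that $x\in K$ and $\tau_x\geq x$. If $b\geq1$ then $M(x)=0$, because it has the factor $\xi_x(1-\xi_x)$. If $b=0$ then the only change is that $z_x(x-1)$ is replaced by $\xi_x$, whose mean is at most $z_x(x-1)$.

Otherwise $M(x-1)$ is multiplied by $((1-\xi_x)/(1-\pi_x))^b$. This has mean $1$ if $b=0$, and mean $(1-\pi_x)^{1-b}\leq\exp(2\binom b2\pi_x)$ if $b\geq1$.

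It follows that $M(\tau)e^{-2c(\tau)}$ is a supermartingale. By \eqref{E:caps} we always have $c(\tau)\leq w^{-1/2}\log^6n=o(1)$, and the lemma follows.
\end{proof}

Next we turn this into a tail bound by the method of high moments, as in \cite{JanOleRuc}. A \emph{term} is a pair $(A,\tau)$, where $\tau$ is a time and $A$ is a set of at most $2k-3$ slots, at most one of which exceeds $\tau$. Its \emph{value} is $\prod_{y\in A}z_y(\tau)$. For a list $\T$ of terms and a set $U$ of slots, let
\[\mu_U=\sum_{(A,\tau)\in\T,\ A\supseteq U}p^{|A\setminus U|}\,\zeta^{|\{y\in U\,:\,y>\tau\}|},\]
and write $\mu=\mu_\emptyset$ and $\mu^*=\max_{U\neq\emptyset}\mu_U$. An event is \emph{very likely} if it fails with probability $O(n^{-C})$ for every constant $C$. All our estimates are uniform, so we may intersect polynomially many very likely events.

\begin{lemma}\label{L:tail}
Let $\T$ be a fixed list of terms whose slots use at most $4m$ early indices. It is very likely that the total value of these terms is at most $(1+\eps)(\mu+w^{2k-2}\mu^*)$.
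\end{lemma}

\begin{proof}
Let $F$ be the total value. If $(A,\tau)$ is a term and $x<y$ are adjacent slots in $A$, then $x\leq\tau$, so either $z_x(\tau)=0$ or $z_y(\tau)=0$. We may therefore discard such terms. Let $\Omega$ be the set of slots that occur in $\T$. Each slot is adjacent to $O(w)$ slots of $\Omega$.

Let $h=\lceil\log^2n\rceil$, and expand $F^h$ as a sum over sequences $(A_1,\tau_1),\ldots,(A_h,\tau_h)$ of terms. Given such a sequence, put $K_0=\emptyset$ and define
\[U_i=A_i\cap K_{i-1}^+,\qquad K_i=K_{i-1}\cup(A_i\setminus U_i)\qquad(1\leq i\leq h),\]
where $K^+$ denotes the set of slots in $\Omega$ that are in $K$ or adjacent to a slot of $K$. The sets $A_i\setminus U_i$ are disjoint, and their union $K_h$ contains no adjacent pair. For $y\in U_i$, bound $z_y(\tau_i)$ by $\zeta$ if $y>\tau_i$ and by $1$ otherwise. Applying Lemma~\ref{L:product} to the other factors shows that the sequence contributes at most
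\[2\prod_{i=1}^hp^{|A_i\setminus U_i|}\,\zeta^{|\{y\in U_i\,:\,y>\tau_i\}|}\]
to $\E F^h$. The set $K_{i-1}^+$ depends only on the first $i-1$ terms and has size $O(w\log^2n)$. So it has at most $w^{2k-2}$ subsets of size at most $2k-3$. With the first $i-1$ terms fixed, the sum of the $i$th factor over all choices of $(A_i,\tau_i)$ is therefore at most $\mu+w^{2k-2}\mu^*$. Summing for $i=h,h-1,\ldots,1$ gives $\E F^h\leq2(\mu+w^{2k-2}\mu^*)^h$. By Markov's inequality, the stated bound fails with probability at most $2(1+\eps)^{-h}$.
\end{proof}

Each list used below involves only late indices and indices at distance less than $m$ from one of at most two given indices, so Lemma~\ref{L:tail} applies to it.

\begin{lemma}\label{L:noHalt}
It is very likely that the process never halts.
\end{lemma}

\begin{proof}
\emph{Condition} (H1). Fix a slot $y=(v,j)$. The slots that clash with $y$ contribute $O(w\zeta)$ to $a_y(ns)$. The rest is at most the total value of the terms $(E\setminus\{y\},x-1)$, where $E$ runs over the edges with largest slot $y$, and $x$ is the second largest slot of $E$.

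There are at most $\kappa\Delta m^{k-1}$ such edges. In the linear case, this is because the other $k-1$ indices lie in $\{j-m+1,\ldots,j\}$. In the cyclic case, an edge through $y$ is determined by its block, a vertex that comes first in the window, and the offsets of the other $k-1$ vertices from that one. Hence $\mu\leq(1-4\eps)\beta\log n$. If $1\leq|U|\leq k-2$, then $\mu_U\leq d(U\cup\{y\})\leq\zeta$. If $|U|=k-1$, then at most one term contains $U$, and for that term $x\in U$, so again $\mu_U\leq\zeta$. By Lemma~\ref{L:tail}, it is very likely that
\[a_y(ns)\leq(1+\eps)(1-4\eps)\beta\log n+o(1)<(1-3\eps)\beta\log n.\]

\emph{Condition} (H2). Fix distinct nonadjacent slots $y$ and $y'$, and consider the slots $x$ with $y,y'\in N(x)$. Only $O(w)$ of them clash with $y$ or $y'$. No slot is a rival of both, since $y$ and $y'$ are not rivals. So if $x$ is a rival of one, then it threatens the other and is near it, and there are $O(1)$ such $x$. These slots contribute $O(w\zeta)$ to $c_{y,y'}(ns)$. The rest is at most the total value of the terms
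\[\bigl((E\cup E')\setminus\{y,y'\},\,x-1\bigr),\]
where $(E,E')$ runs over the pairs of edges that have largest slots $y$ and $y'$ respectively and the same second largest slot $x$. Note that $y\notin E'$ and $y'\notin E$. We may assume that such a pair exists. Then $y$ and $y'$ are near, so their vertices are neither equal nor twins.

It follows that $O(\Delta/w)$ pairs have $E\setminus\{y\}=E'\setminus\{y'\}$, and these contribute $O(w^{-1}\log n)$ to $\mu$. For the other pairs, $S=E\cap E'$ has $1\leq|S|\leq k-2$. Given $E$, there are $O(1)$ choices of $S$, and for each of them the sum over $E'$ contributes at most $p^{k-1}d(S\cup\{y'\})\leq p^{k-1}\zeta$. Summing over $E$ gives $O(\zeta\log n)$. Thus $\mu=O(w^{-1}\log n)$.

Now let $U\neq\emptyset$. To bound $\mu_U$, it suffices by symmetry to consider pairs for which $S=U\cap E$ is nonempty. Let $S'=E'\cap(E\cup U)$, and note that $x\in S'$. The contribution of the pair is $p^{k-1-|S|}p^{k-1-|S'|}$, multiplied by $\zeta$ if $x\in U$. Given $E$, there are $O(1)$ choices of $S'$, and for each of them the sum of $p^{k-1-|S'|}$ over $E'$ is at most $d(S'\cup\{y'\})\leq1$. There are also $O(1)$ choices of $S$. If $|S|\leq k-2$, the sum of $p^{k-1-|S|}$ over $E$ is at most $d(S\cup\{y\})\leq\zeta$. If $|S|=k-1$, then $E$ is determined and $x\in U$. Hence $\mu^*=O(\zeta)$. By Lemma~\ref{L:tail}, it is very likely that $c_{y,y'}(ns)=O(w^{-1}\log n)$, which is less than $w^{-1/2}$.

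\emph{Condition} (H3). Fix a vertex $v$, and for each early $j$ let $W_j$ be the final value of $u_{(v,j)}(\tau)$. The martingale $u_{(v,j)}(\tau)$ changes only at slots with indices in $\{j-2m+1,\ldots,j\}$. So $W_j\in[0,\zeta]$ is determined by the decisions at indices up to $j$. Given the decisions at indices up to $j-2m$, it has mean $p$ and variance at most $\zeta p$. Apply Lemma~\ref{L:Freedman} to the sum of $W_j-p$ over each residue class of $j$ modulo $2m$, with $R=b=\zeta$ and $a=\delta/(4m)$. Since $\delta^2/\zeta=1/\delta$, it is very likely that
\[\sum_{j\leq s_1}W_j\leq s_1p+\delta/2\leq1-\delta/2.\]
The quantity $g_v$ changes only at early slots $x=(v,j)$ reached before halting, and at such a slot $\pi_x=W_jg_v(x-1)$. If $g_v(x-1)>0$, then either $g_v(x)=0$ or
\[\frac1{g_v(x)}=\frac{1-\pi_x}{g_v(x-1)}=\frac1{g_v(x-1)}-W_j.\]
As $g_v(0)=1$, it is very likely that $g_v(\tau)\leq2/\delta$ for all $\tau$.
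\end{proof}

\begin{lemma}\label{L:find}
There is a repairable layout.
\end{lemma}

\begin{proof}
Run the process and let $C_j=\{v:(v,j)\text{ is selected}\}$. No edge is selected, so these sets form a layout. We show that (R1) holds with probability at least $\frac12$ and that (R2) and (R3) are very likely.

\emph{Property} (R1). The early cells are disjoint because no two rivals are selected. For every slot $x$ we have $\E z_x(x-1)=p$, so $\E\xi_x\geq p-n^{-3}$ by \eqref{E:caps} and Lemma~\ref{L:noHalt}. Hence $\E|L|\leq n-ns_1(p-n^{-3})\leq2\delta n$, and Markov's inequality applies.

\emph{Property} (R3). Fix $v$, $j$ and $i$. For each block $B$ containing $v$, take a term $(A,ns)$ for each set $A$ of $i$ slots that have distinct vertices in $B\setminus\{v\}$ and indices at distance less than $m$ from $j$. The total value is at least the number of blocks counted in (R3). Here $\mu=O(\Delta p^i)=O(p^{i+1-k}\log n)$. For $1\leq|U|\leq i$ we have $\mu_U=O(\Delta_{|U|+1}p^{i-|U|})=O(p^{i+1-k})$, by \eqref{E:codeg} and because $\Delta_k\leq1$. Lemma~\ref{L:tail} gives the required bound.

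\emph{Property} (R2). Fix $j$. The terms $(\{(v,j),(v,j')\},ns)$, with $v\in X$ and $j'\neq j$ late, have $\mu\leq\eps pn$ and $\mu^*\leq1$. So it is very likely that at most $2\eps pn$ vertices of $C_j$ lie in another late cell. It remains to show that $|C_j|\geq(1-\eps)pn$ is very likely.

For each slot $x$, let $J_x$ be the sum of $z_y(x-1)$ over the slots $y\in N(x)$ with index $j$. The slots adjacent to $x$ contribute $O(w\zeta)$ to $J_x$. The rest is at most the total value of the terms $(E\setminus\{x\},x-1)$, where $E$ runs over the edges with second largest slot $x$. These have $\mu\leq d(\{x\})=O(\log n)$ and, as in the proof of (H1), $\mu^*\leq\zeta$. Also, the terms $(\{x\},x-1)$ for the $n$ slots $x$ with a given index have $\mu=pn$ and $\mu^*=\zeta$. By Lemmas~\ref{L:tail} and \ref{L:noHalt}, the following event $\mathcal{G}$ is very likely: the process never halts, $J_x\leq\log^2n$ for all $x$, and the sum of $\pi_x$ over the slots with any given index is at most $2pn$.

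Let $I_x=1$ if $x$ has index $j$, and let $I_x=0$ otherwise. Put $b_x=I_x-J_x/(1-\pi_x)$ if $J_x\leq\log^2n$, and put $b_x=0$ otherwise. Then $b_x$ is known before step $x$, and $|b_x|\leq2\log^2n$. On $\mathcal{G}$, step $x$ changes $\sum_vz_{(v,j)}$ by $(\xi_x-\pi_x)b_x$, so
\[|C_j|-pn=\sum_x(\xi_x-\pi_x)b_x.\]
The partial sums on the right form a martingale with $V\leq\sum_x\pi_xb_x^2$. On $\mathcal{G}$, the slots with indices at distance less than $2m$ from $j$ contribute $O(pn\log^4n)$ to this sum. For any other slot $x$, we have $b_x=0$ unless $x$ is a rival of a slot $y=(v,j)$ with $y>x$. In that case no slot threatening $y$ has yet been reached, so $J_x=pg_v(x-1)\leq3p/\delta$. These slots contribute at most $2pns(6p/\delta)^2=O(pn)$. By Lemma~\ref{L:Freedman}, the probability that $\mathcal{G}$ holds and $|C_j|<(1-\eps)pn$ is at most $2\exp(-\Omega(pn/\log^4n))$, as required.
\end{proof}

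\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:lower}}}]
By Lemmas~\ref{L:toSeq}, \ref{L:repair} and \ref{L:find}, a sequencing of the required kind exists for each $\ell\leq(m-1)(1-4\eps)pn$. From \eqref{E:Lambda} and \eqref{E:params},
\[mpn=(1+o(1))\left(\frac{1-4\eps}{\kappa}\right)^{1/(k-1)}\Lambda\geq(1-4\eps)\kappa^{-1/(k-1)}\Lambda.\]
The theorem follows because $m-1\geq(1-\eps)m$ and $(1-\eps)(1-4\eps)^2\geq1-9\eps$.
\end{proof}

\section{Proof of Theorem~\ref{T:upper}}

We keep $\beta$ and $\Delta$ from the last section, but other symbols are defined afresh. We write $a=(1\pm\rho)b$ to mean $|a-b|\leq\rho b$. Our systems come from random greedy packing, and we complete them using the following case of Keevash's existence theorem.

\begin{lemma}[{\cite[Theorem 1.4]{Kee}}]\label{L:Keevash}
Given $k>t\geq2$, there is an integer $H$ such that for each $\eta>0$ there is a $c>0$ for which the following holds when $n$ is large. Let $G$ be a family of $\theta\binom nt$ subsets of size $t$ of an $n$-set, where $\theta\geq\eta$. Suppose that
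\begin{itemize}
\item for $0\leq i<t$, the number of members of $G$ containing any $i$-set is divisible by $\binom{k-i}{t-i}$; and
\item for any $h\leq H$ distinct $(t-1)$-sets $S_1,\ldots,S_h$, there are $(1\pm c)\theta^hn$ vertices $v$ such that $S_1\cup\{v\},\ldots,S_h\cup\{v\}\in G$.
\end{itemize}
Then some collection of $k$-sets covers each member of $G$ exactly once and covers no other $t$-set.
\end{lemma}

Let $r=\binom kt$, $N=\binom nt$ and $D=\binom{n-t}{k-t}$, so that $ND/r=\binom nk$. Take $H\geq r$ as in Lemma~\ref{L:Keevash}, and fix $\eta\in(0,1)$. Implicit constants may now depend on $\eta$. Starting with no blocks on an $n$-set $X$, repeatedly add a block chosen uniformly from the \emph{available} $k$-sets, meaning those with no covered $t$-subset. After $i$ steps there are $\theta_iN$ uncovered $t$-sets, where $\theta_i=1-ri/N$. We take at most $I=\lfloor(1-\eta)N/r\rfloor$ steps, so $\theta_i\geq\eta$. Put $\rho_i=\theta_i^{-10H}/\log n=o(1)$.

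The analysis of this process is standard (see \cite{BenBoh2}), but we need very small failure probabilities and so give the details. Let $\A$ be a list, each member of which consists of $h$ distinct $t$-sets, where $1\leq h\leq H$. Call $\A$ \emph{$R$-spread} if no $t$-set is in more than $|\A|/R$ members. Let $Z_\A(i)$ count the members all of whose $t$-sets are uncovered after $i$ steps. Say that $\A$ is \emph{on track} at time $i$ if $Z_\A(i)=(1\pm\rho_i)\theta_i^h|\A|$.

For each $t$-set $T$, let $\A_T$ have one member for each $k$-set $K\supset T$, consisting of the $t$-subsets of $K$ other than $T$. Then $|\A_T|=D$ and $\A_T$ is $\Omega(n)$-spread. We stop the process at the first time $\sigma$ at which $\sigma=I$ or some $\A_T$ is not on track.

\begin{lemma}\label{L:track}
An $R$-spread list $\A$ is on track at all times $i\leq\sigma$ with probability at least $1-2\exp(-\Omega(R/\log^2n))$.
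\end{lemma}

\begin{proof}
Write $Z=Z_\A$, and consider a time $i<\sigma$. Each uncovered $t$-set $T$ lies in $Z_{\A_T}(i)=(1\pm\rho_i)\theta_i^{r-1}D$ available $k$-sets. So the number of available $k$-sets is
\begin{equation}\label{E:available}
(1\pm\rho_i)\theta_i^r\tbinom nk.
\end{equation}
Two distinct $t$-sets lie together in $O(D/n)$ of the $k$-sets. Hence each member counted by $Z(i)$ is lost in the next step with probability $(1\pm3\rho_i)hr/(\theta_iN)$. The conditional mean of $Z(i+1)$ is therefore $(1-a_i)Z(i)$, where $a_i=(1\pm3\rho_i)hr/(\theta_iN)$ is determined by the first $i$ steps.

Let $P_i=\prod_{j<i}(1-a_j)$. Comparison with integrals gives
\[\sum_{j<i}\frac r{\theta_jN}=-\log\theta_i+O(1/N),\qquad\sum_{j<i}\frac{r\rho_j}{\theta_jN}\leq\frac{\rho_i}{10H},\]
and so $P_i=(1\pm\rho_i/3)\theta_i^h$ for $i\leq\sigma$. In particular, $P_i=\Omega(1)$.

The sequence $Z(i)/P_i$, stopped at $\sigma$, is a martingale. The loss $Z(i)-Z(i+1)$ lies between $0$ and $r|\A|/R$ and has conditional mean $O(|\A|/N)$. So the martingale has increments $O(|\A|/R)$, and $V=O(|\A|^2/R)$. By Lemma~\ref{L:Freedman}, with the stated probability it stays within $|\A|/(3\log n)\leq\rho_i|\A|/3$ of $|\A|$. Multiplying by $P_i$ completes the proof.
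\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:upper}}}]
Let $\ell=\lceil(1+\eps)\Lambda\rceil$. Choose $\eta$ small enough and an integer $m$ large enough that
\[\gamma=(1-\eta)\bigl((1+\eps)(1-1/m)\bigr)^{k-1}>1.\]
Let $b=\lfloor\ell/m\rfloor$ and $s=\lfloor n/b\rfloor=n^{\beta+o(1)}$. Given disjoint $b$-subsets $C_1,\ldots,C_s$ of $X$, consider the $k$-sets that have one vertex in $C_j$ and $k-1$ vertices in $C_{j+1}\cup\cdots\cup C_{j+m-1}$ for some $j\leq s-m+1$. Call the family of these $k$-sets a \emph{test}. If a system on $X$ has an $\ell$-good sequencing, then cutting the sequencing into intervals of length $b$ produces a test containing no block.

There are at most $(s+1)^n=\exp((\beta+o(1))n\log n)$ tests, and each has size
\[f=(s-m+1)b\tbinom{(m-1)b}{k-1}=(1+o(1))\frac{n\,((1-1/m)\ell)^{k-1}}{(k-1)!}.\]
Since $\lambda N/r=\Delta n/k$, it follows from \eqref{E:Lambda} that
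\begin{equation}\label{E:rate}
\lambda If\big/\tbinom nk=(\gamma+o(1))\beta n\log n.
\end{equation}

Regard a test as a list with $h=r$ by replacing each $k$-set with the set of its $t$-subsets. A $t$-set lies in $O(\ell^{k-t})$ members of a test, so tests are $\Omega(n\ell^{t-1})$-spread. Also, for any $h\leq H$ distinct $(t-1)$-sets $S_1,\ldots,S_h$, form the list with one member $\{S_1\cup\{v\},\ldots,S_h\cup\{v\}\}$ for each $v\notin S_1\cup\cdots\cup S_h$. These polynomially many lists are $\Omega(n)$-spread. Call a run of the process \emph{typical} if these lists, the lists $\A_T$ and all the tests are on track at all times $i\leq\sigma$. A typical run has $\sigma=I$. Since $n\log n=o(n\ell^{t-1}/\log^2n)$, Lemma~\ref{L:track} and a union bound show that a run is typical with probability $1-o(1)$.

Take the union of the blocks from $\lambda$ independent runs. This is a partial $(n,k,t)_\lambda$-system. Fix a test $\F$. At any time $i<\sigma$ at which $\F$ is on track, \eqref{E:available} shows that the next block belongs to $\F$ with conditional probability at least $(1-o(1))f/\binom nk$. By \eqref{E:rate}, the probability that all $\lambda$ runs are typical and no block belongs to $\F$ is therefore at most
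\[\Bigl(1-(1-o(1))f\big/\tbinom nk\Bigr)^{\lambda I}\leq\exp\bigl(-(\gamma-o(1))\beta n\log n\bigr).\]
As $\gamma>1$, the sum of these probabilities over all tests is $o(1)$. So there is an outcome in which all runs are typical and every test contains a block. The resulting system has no $\ell$-good sequencing.

Finally, suppose that the divisibility conditions hold, and let $G$ be the family of $t$-sets left uncovered by one of these runs. Each block containing a given $i$-set covers $\binom{k-i}{t-i}$ of the $\binom{n-i}{t-i}$ sets of size $t$ containing it, so $G$ satisfies the first hypothesis of Lemma~\ref{L:Keevash}. It satisfies the second because the run is typical. Thus each run extends to a Steiner system. The union of these $\lambda$ systems is complete, and adding blocks cannot create an $\ell$-good sequencing.
\end{proof}

\section{Conclusion}

For cyclically $\ell$-good sequencings, Theorems~\ref{T:lower} and \ref{T:upper} leave a gap of a factor $k^{1/(k-1)}$, which is $\sqrt3$ for triple systems. The factor enters our proof at only one point, the count of edges in (H1). A slot on a line is threatened from one side only, whereas the last slots on a circle can be threatened by about $k$ times as many edges. We expect that $(1+o(1))\Lambda$ is also the answer in the cyclic case, but we have not proved this.

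As observed in \cite{HorOCa}, a cyclically $\ell$-good sequencing is a power of a tight Hamilton cycle in the complement of the system. Codegree conditions for such powers, and for clique factors, are studied in \cite{PavSanSte,DelHen} when the clique size is fixed and $n$ is large. Theorem~\ref{T:lower} concerns cliques whose size is a power of $n$. It would be interesting to know how far the logarithmic gain extends when $\lambda$ is allowed to grow with $n$.

\begin{thebibliography}{99}

\bibitem{AllDhaNoe}
P. Allen, A. Dhawan and J.A. Noel, Sharp bounds for the fractional chromatic number of high-girth $d$-degenerate graphs, arXiv:2607.26271 (2026).

\bibitem{BenBoh1}
P. Bennett and T. Bohman, A note on the random greedy independent set algorithm, {\it Random Structures Algorithms} {\bf 49} (2016), 479--502.

\bibitem{BenBoh2}
P. Bennett and T. Bohman, A natural barrier in random greedy hypergraph matching, {\it Combin. Probab. Comput.} {\bf 28} (2019), 816--825.

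\bibitem{BlaEtz}
S.R. Blackburn and T. Etzion, Block-avoiding point sequencings, {\it J. Combin. Des.} {\bf 29} (2021), 339--366.

\bibitem{CamJen}
M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, A new lower bound for sphere packing, arXiv:2312.10026 (2023).

\bibitem{DelHen}
M. Delcourt, C. Henderson, T. Lesgourgues and L. Postle, Hypergraph Hajnal--Szemer\'edi, arXiv:2611.26513 (2026).

\bibitem{DhaLi}
A. Dhawan, L. Li, A. Methuku, M.-Q. Vo and K. Yuan, Random independent sets in uncrowded hypergraphs, arXiv:2610.08707 (2026).

\bibitem{DhaMetVo}
A. Dhawan, A. Methuku and M.-Q. Vo, List coloring uncrowded hypergraphs at the shattering threshold, arXiv:2606.18048 (2026).

\bibitem{ErsGri}
G. Erskine and T.S. Griggs, Good point sequencings of Steiner triple systems, {\it Australas. J. Combin.} {\bf 84} (2022), 431--439.

\bibitem{EusVer}
A. Eustis and J. Verstra\"ete, On the independence number of Steiner systems, {\it Combin. Probab. Comput.} {\bf 22} (2013), 241--252.

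\bibitem{Fre}
D.A. Freedman, On tail probabilities for martingales, {\it Ann. Probab.} {\bf 3} (1975), 100--118.

\bibitem{HorOCa}
D. Horsley and P. \'O Cath\'ain, Block avoiding point sequencings of partial Steiner systems, arXiv:2111.00858 (2021).

\bibitem{JanOleRuc}
S. Janson, K. Oleszkiewicz and A. Ruci\'nski, Upper tails for subgraph counts in random graphs, {\it Israel J. Math.} {\bf 142} (2004), 61--92.

\bibitem{Kee}
P. Keevash, The existence of designs, arXiv:1401.3665 (2014).

\bibitem{KosMubVer}
A. Kostochka, D. Mubayi and J. Verstra\"ete, On independent sets in hypergraphs, {\it Random Structures Algorithms} {\bf 44} (2014), 224--239.

\bibitem{KreSti}
D.L. Kreher and D.R. Stinson, Block-avoiding sequencings of points in Steiner triple systems, {\it Australas. J. Combin.} {\bf 74} (2019), 498--509.

\bibitem{Mar}
A. Martinsson, Triangle-free $d$-degenerate graphs have small fractional chromatic number, arXiv:2501.18238 (2025).

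\bibitem{PavSanSte}
M. Pavez-Sign\'e, N. Sanhueza-Matamala and M. Stein, Towards a hypergraph version of the P\'osa--Seymour conjecture, arXiv:2110.09373 (2021).

\bibitem{RodSin}
V. R\"odl and E. \v{S}i\v{n}ajov\'a, Note on independent sets in Steiner systems, {\it Random Structures Algorithms} {\bf 5} (1994), 183--190.

\bibitem{SchVer}
J. Schillewaert and J. Verstra\"ete, Maximal independent sets in set systems, arXiv:2611.20167 (2026).

\bibitem{StiVei}
D.R. Stinson and S. Veitch, Block-avoiding point sequencings of arbitrary length in Steiner triple systems, {\it Australas. J. Combin.} {\bf 77} (2020), 87--99.

\bibitem{YuZha}
J. Yu and J. Zhang, Random independent sets in triangle-free and linear Berge-$C_4$-free hypergraphs, arXiv:2610.06499 (2026).

\end{thebibliography}
\end{document}
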